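\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\bK}{\mathbf K}
\newcommand{\nr}{\mathrm N}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
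\newcommand{\nrd}{\operatorname{nrd}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pic}{\Pi_{\rm cus}}
\newcommand{\e}{\epsilon}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[Non-vanishing $L$-values and Hecke fields]{Hilbert cusp forms with non-vanishing $L$-values and Hecke fields of logarithmic degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sugiyama and Tsuzuki found Hilbert newforms $\pi$ of level $\fn$ with $L(1/2,\pi)L(1/2,\pi\otimes\eta)\neq0$ whose Hecke fields have degree $\gg\sqrt{\log\log\nr(\fn)}$. For a totally odd quadratic character $\eta$ and square-free levels divisible by a rational prime $p$, we obtain the bound $\gg\log p$. The tool is an Eisenstein congruence modulo $p$ itself which is compatible with toric periods. Over $\Q$, in weight at least $6$, this bound holds for every quadratic character and every large prime level allowed by the root number. In the full generality of the theorems of Sugiyama and Tsuzuki, we prove the bound $\gg\log\log\nr(\fn)$ and make their result on central derivatives unconditional.
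\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a totally real field of degree $d_F$ with ring of integers $\fo$. Fix a system $l=(l_\sigma)_{\sigma\in\Sigma_\infty}$ of positive even integers, and put $k=\max_\sigma l_\sigma$ and $\underline l=\min_\sigma l_\sigma$. Let $\Pic^*(l,\fn)$ be the set of cuspidal representations of $\PGL(2,\A)$ generated by Hilbert newforms of weight $l$ and level $\fn$. Let $E/F$ be a quadratic extension and $\eta$ its idele class character. If $\fn$ is prime to the conductor $\ff_\eta$, then for all $\pi\in\Pic^*(l,\fn)$ the root number of $L(s,\pi)L(s,\pi\otimes\eta)$ equals
$$
s_\eta(\fn)=\tilde\eta(\fn)\prod_{\sigma\in\Sigma_\infty}\eta_\sigma(-1).
$$
We look for $\pi$ such that this product vanishes at $s=1/2$ to the least order allowed by $s_\eta(\fn)$, and such that the Hecke field $\Q(\pi)$ has large degree. Further notation is listed at the end of this section.

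\subsection{}
Serre \cite{Serre} proved that the largest degree of the Hecke field of an elliptic newform of level $N$ tends to infinity with $N$. For weight $2$ and $N$ prime to a fixed prime, Royer \cite{Royer} obtained the lower bound $\gg\sqrt{\log\log N}$, with non-vanishing conditions. Sugiyama and Tsuzuki \cite{ST} proved a bound of the same strength for the problem above.

More is known over $\Q$ if no condition is put on $L$-values. Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR} proved the bound $\gg\log\log N$ for all $N$ prime to a fixed prime. To our knowledge this is the best bound on record that applies to all prime levels. The bound $\gg\log N$ is known for those primes $N$ for which $N-1$ has a large prime factor; see Dieulefait, Jim\'enez Urroz and Ribet \cite{DJR}, Billerey and Menares \cite{BM}, and the refinements of Kumar, Kumari, Moree and Singh \cite{KKMS}.

Our main result is a logarithmic bound which needs no information on shifted primes and comes with non-vanishing.

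\begin{thm}\label{T1}
Suppose that $E$ is totally imaginary. Let $p>k$ be a prime not dividing $D_Fh_E$. Let $\fn$ be a square-free ideal prime to $\ff_\eta$ with $s_\eta(\fn)=1$. Assume one of the following conditions.
\begin{itemize}
\item[(A)] $\underline l\geq4$, $\fn\subset p\fo$, and every prime factor of $\fn$ not above $p$ is inert in $E$.
\item[(B)] $l_\sigma>2$ for exactly one $\sigma$, $p$ divides $\nr(\fn)$, and every prime factor of $\fn$ is inert in $E$.
\end{itemize}
Then there exists $\pi\in\Pic^*(l,\fn)$ such that
\begin{itemize}
\item[(i)] $L(1/2,\pi)\neq0$ and $L(1/2,\pi\otimes\eta)\neq0$,
\item[(ii)] for every prime ideal $\fq\nmid\fn$, with $q=\nr(\fq)$,
$$
[\Q(\pi):\Q]\geq\frac{\log p}{\log\{q^{k/2-1}(1+\sqrt q)^2\}}.
$$
\end{itemize}
\end{thm}

For $\fn=p\fo$ in case (A), and for prime $\fn$ in case (B), this gives $[\Q(\pi):\Q]\gg\log\nr(\fn)$. For $F=\Q$ and odd $\eta$, the theorem applies to every large square-free level $N$ allowed in \cite[Theorem 3]{ST}, with $p$ the largest prime factor of $N$. If $N$ has $r$ prime factors, then $\log p\geq r^{-1}\log N$; and $\log p\gg\log\log N$ in all cases.

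Over $\Q$ we can also drop the twist, and at prime level we can treat characters of either parity.

\begin{thm}\label{T2}
Let $k\geq4$ be even, and put $c_k=2/((k+4)\log2)$.
\begin{itemize}
\item[(1)] Let $N$ be an odd square-free integer whose largest prime factor $p$ exceeds $k$. There exists a newform $f$ of weight $k$ on $\Gamma_0(N)$ such that $L(1/2,f)\neq0$ and $[\Q(f):\Q]\geq c_k\log p$.
\item[(2)] Let $\chi$ be a primitive quadratic Dirichlet character, and assume $k\geq6$ if $\chi(-1)=1$. For every sufficiently large prime $p$ with $\chi(-p)=1$, there exists a newform $f$ of weight $k$ on $\Gamma_0(p)$ such that
$$
L(1/2,f)\,L(1/2,f\otimes\chi)\neq0,\qquad[\Q(f):\Q]\geq c_k\log p.
$$
\end{itemize}
\end{thm}

The condition $\chi(-p)=1$ is forced by the functional equation.

\subsection{}
We turn to arbitrary $\eta$ and to levels that need not be square-free. Given a finite set $S$ of finite places, let $\cI_{S,\eta}$ be the set of ideals all of whose prime factors are inert in $E$ and lie outside $S$.

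\begin{thm}\label{T3}
Suppose $\underline l\geq6$. Let $S$ be a finite set of finite places disjoint from $S(\ff_\eta)$, and let $J_v\subset(-2,2)$ $(v\in S)$ be intervals of positive length. Let $\fq$ be a prime ideal outside $S\cup S(\ff_\eta)$, and let $\e>0$. For every $\fn\in\cI_{S\cup S(\fq),\eta}$ of sufficiently large norm, there exists $\pi\in\Pic^*(l,\fn)$ such that
\begin{itemize}
\item[(i)] $L(1/2,\pi)\neq0$,
\item[(ii)] $L(1/2,\pi\otimes\eta)\neq0$ if $s_\eta(\fn)=1$, while $L(s,\pi\otimes\eta)$ has a simple zero at $s=1/2$ if $s_\eta(\fn)=-1$,
\item[(iii)] $[\Q(\pi):\Q]\geq(1-\e)\log\log\nr(\fn)/\log(2\nr(\fq)^{(k-1)/2})$,
\item[(iv)] $\lambda_v(\pi)\in J_v$ for all $v\in S$.
\end{itemize}
\end{thm}

Theorems 3 and 4 of \cite{ST} give this for parallel weights, with a multiple of $\sqrt{\log\log\nr(\fn)}$ in (iii). When $s_\eta(\fn)=-1$ they make two more assumptions, both of which are removed here. One is that $\sum_{v\in S(\fn)}q_v^{-1}\log q_v$ stays bounded. The other is the unproved inequality $\frac{d}{ds}L(s,\pi)L(s,\pi\otimes\eta)|_{s=1/2}\geq0$.

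One would like to have the bound $\gg\log\nr(\fn)$, or even a power of $\nr(\fn)$, in the whole setting of Theorem~\ref{T3}. We do not prove this. In particular, the method of Theorems~\ref{T1} and \ref{T2} gives neither the local conditions (iv) nor the non-vanishing of derivatives.

\subsection{}
We outline the proofs and indicate the origin of the ideas. The passage from an Eisenstein congruence to a lower bound for the degree is due to Mazur \cite{Mazur}; see \cite[\S2]{DJR}. In weight $2$, the constant function on a definite quaternion algebra has a class number as its toric period. Gross \cite[\S11]{Gross} and Martin \cite{Martin} deduce from this that some cusp form congruent to an Eisenstein series has a non-zero central value. Their modulus divides the mass of the algebra, whose prime factors may all be small.

In higher weight we take a modulus dividing the level. Over $\Q$, Calegari and Stein \cite[\S5]{CS} observed that the theta operator sends mod $p$ eigenforms of weight $k$ on $\Gamma_0(p)$ to cuspidal eigenforms of weight $k+2$, and they applied this to the Eisenstein series of weight $2$. So for prime level over $\Q$ the congruences we use are essentially contained in their work, although the consequence for Hecke fields seems not to have been drawn. We need a construction that keeps track of toric periods and of the exact conductor. It rests on the fact that the relevant matrix coefficient of the weight representation is a Legendre polynomial, evaluated at a point congruent to $1$.

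In \S2 we collect three lemmas on congruences. Theorem~\ref{T1} is proved in \S3. In \S4 we carry out a similar argument with closed geodesics and the Eisenstein series of weight $4$, and prove Theorem~\ref{T2}. In \S5 we prove a mean square estimate which takes the place of positivity. In \S6 we combine it with the asymptotic formula of \cite{ST} and with the idea of \cite{BPR} of looking for one small non-zero eigenvalue. This gives Theorem~\ref{T3}.

\medskip
\noindent{\bf Notation}:
\begin{itemize}
\item $\Sigma_\infty$ is the set of real embeddings of $F$. We write $\A$ for the adele ring, $\fd$ for the different and $D_F$ for the discriminant of $F$, and $h_E$ for the class number of $E$.
\item For a finite place $v$, $\fp_v$ is its prime ideal, $q_v=\nr(\fp_v)$, and $\varpi_v$ is a uniformizer of $\fo_v$. The set of places dividing an ideal $\fa$ is $S(\fa)$.
\item $\tilde\eta$ is the ideal character attached to $\eta$, extended by zero to ideals not prime to $\ff_\eta$.
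\item $L(s,\pi)$ is the completed $L$-function, with centre $1/2$. Its finite part is $\sum_\fa\lambda_\pi(\fa)\nr(\fa)^{-s}$. If $\pi_v$ is unramified, we put $\lambda_v(\pi)=\lambda_\pi(\fp_v)$ and $a_v(\pi)=q_v^{1/2}\lambda_v(\pi)$.
\item $\Pic(l,\fn)$ is the union of the sets $\Pic^*(l,\fn')$ over the divisors $\fn'$ of $\fn$.
\end{itemize}

\section{Congruences and degrees of Hecke fields}

Let $\pi\in\Pic(l,\fn)$ and $v\notin S(\fn)$. We use two known facts.
\begin{itemize}
\item The number $q_v^{k/2-1}a_v(\pi)$ is an algebraic integer in the number field $\Q(\pi)$. Each conjugate of $a_v(\pi)$ equals $a_v(\pi_1)$ for some $\pi_1\in\Pic(l',\fn)$, where $l'$ is a permutation of $l$. See \cite[\S2]{Shimura}, and \cite[Theorem 4.11]{Hida} for integrality in non-parallel weight.
\item We have $\lambda_v(\pi)\in[-2,2]$ (\cite{Blasius}).
\end{itemize}
Hence all conjugates of $a_v(\pi)$ lie in $[-2\sqrt{q_v},2\sqrt{q_v}]$.

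Let $\cO$ be a valuation ring of $\overline\Q\subset\C$ whose maximal ideal $\fP$ contains the prime $p$. We write $x\equiv y$ for $x-y\in\fP$. For $\sigma\in\Sigma_\infty$, let $v(\sigma)$ be the place of $F$ given by the prime ideal $\fo\cap\sigma^{-1}(\fP)$. Every place above $p$ is of this form.

\begin{lem}\label{degree}
Let $\pi\in\Pic(l,\fn)$, $v\notin S(\fn)$, $q=q_v$ and $d=[\Q(\pi):\Q]$.
\begin{itemize}
\item[(1)] If $a_v(\pi)\equiv c$, where $c>2\sqrt q$ and $q^{k/2-1}c\in\Z$, then $p\leq\{q^{k/2-1}(c+2\sqrt q)\}^d$.
\item[(2)] If $\lambda_v(\pi)\neq0$, then $|\lambda_v(\pi)|\geq(2q^{(k-1)/2})^{-d}$.
\end{itemize}
\end{lem}
\begin{proof}
In (1), $q^{k/2-1}(c-a_v(\pi))$ is a non-zero algebraic integer in $\fP$, so its norm from $\Q(\pi)$ is a non-zero multiple of $p$. In (2), the norm of $q^{k/2-1}a_v(\pi)$ is a non-zero integer. In both cases it remains to bound the conjugates.
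\end{proof}

The next lemma is a version of the lifting lemma of Deligne and Serre \cite[Lemme 6.11]{DS} which takes a linear form into account.

\begin{lem}\label{lift}
Let $\{T_v\}$ be a simultaneously diagonalizable family of operators with algebraic eigenvalues on a finite-dimensional $\C$-vector space $H$. Let $\cP$ be a linear form on $H$. Suppose that $\phi\in H$, $c_v\in\cO$ and $u\in\cO^\times$ satisfy
\begin{equation}\label{moments}
\cP(T_{v_1}\cdots T_{v_r}\phi)\equiv u\,c_{v_1}\cdots c_{v_r}
\end{equation}
for all $r\geq0$ and all $v_1,\dots,v_r$, not necessarily distinct. Then there is a common eigenvector $\psi$ with $\cP(\psi)\neq0$ whose $T_v$-eigenvalue is congruent to $c_v$ for every $v$.
\end{lem}
\begin{proof}
Write $\phi=\sum_i\psi_i$ with $T_v\psi_i=a_{i,v}\psi_i$. Suppose the assertion is false. Then for each $i$ with $\cP(\psi_i)\neq0$ there is $v_i$ with $c_{v_i}-a_{i,v_i}\notin\fP$. As $\cO$ is a valuation ring, $b_i=(c_{v_i}-a_{i,v_i})^{-1}$ lies in $\cO$. Let $T$ be the product, over these $i$, of the operators $1+b_i(T_{v_i}-c_{v_i})$. The $i$-th factor kills $\psi_i$, so $\cP(T\phi)=0$. But \eqref{moments} gives $\cP(T\phi)\equiv u$, a contradiction.
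\end{proof}

\begin{lem}\label{ramified}
Suppose $p>k\geq4$ and $p\nmid D_F$. Let $j\in\{0,1\}$, and let $\pi\in\Pic(l,\fn)$ satisfy $a_v(\pi)\equiv q_v^{-j}+q_v^{j+1}$ for almost all $v$. Then $\pi$ is ramified at $v(\sigma)$ for every $\sigma$ with $l_\sigma\neq2j+2$.
\end{lem}
\begin{proof}
Embed $\overline\Q$ in $\overline\Q_p$ by means of $\fP$. Let $\rho$ be the $p$-adic Galois representation attached to $\pi$ (\cite{Taylor}). We normalize it so that the arithmetic Frobenius at almost every $v$ has characteristic polynomial $X^2-a_v(\pi)X+q_v$. By the theorems of Chebotarev and Brauer--Nesbitt, its reduction has semisimplification $\omega^{-j}\oplus\omega^{j+1}$, where $\omega$ is the mod $p$ cyclotomic character.

Suppose that $\pi$ is unramified at a place $w$ above $p$. Let $\sigma_0,\dots,\sigma_{f-1}$ be the embeddings with $v(\sigma_i)=w$; they correspond to the embeddings of $F_w$ in $\overline\Q_p$. Number them so that their fundamental characters are $\omega_f^{p^i}$. Here $\omega_f$ is a character of inertia of order $p^f-1$, and $\omega=\prod_i\omega_f^{p^i}$ on inertia.

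By \cite[Theorem 1]{Skinner}, $\rho$ is crystalline at $w$, with Hodge--Tate weights $1-l_{\sigma_i}/2$ and $l_{\sigma_i}/2$ at $\sigma_i$ (the cyclotomic character having weight $1$). These lie in an interval of length $k-1\leq p-2$, and $F_w/\Q_p$ is unramified. By the theory of Fontaine and Laffaille \cite{FL}, any one-dimensional subquotient of the reduction of $\rho$ at $w$ is therefore given on inertia by $\prod_i\omega_f^{n_ip^i}$, with $n_i\in\{1-l_{\sigma_i}/2,\ l_{\sigma_i}/2\}$.

Apply this to $\omega^{-j}$. We find that $p^f-1$ divides $\sum_i(n_i+j)p^i$. Since $|n_i+j|\leq k/2+1\leq p-2$, the sum is zero, and then each $n_i+j$ is zero. Hence $l_{\sigma_i}=2j+2$ for all $i$.
\end{proof}

\section{Toric periods: the totally imaginary case}

In this section $E$ is totally imaginary and $k\geq4$. We keep $\fP$ as in \S2 and put
$$
\Sigma=\{v(\sigma)\mid\sigma\in\Sigma_\infty,\ l_\sigma>2\}.
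$$

\begin{prop}\label{CM}
Suppose $p>k$ and $p\nmid D_Fh_E$. Let $\fn$ be a square-free ideal prime to $\ff_\eta$ with $s_\eta(\fn)=1$. Suppose that $\Sigma\subset S(\fn)$ and that every place in $S(\fn)-\Sigma$ is inert in $E$. Then there exists $\pi\in\Pic^*(l,\fn)$ such that $L(1/2,\pi)L(1/2,\pi\otimes\eta)\neq0$ and
\begin{equation}\label{eis}
a_v(\pi)\equiv1+q_v\qquad\text{for all }v\notin S(\fn).
\end{equation}
\end{prop}

The proof is given in 3.3, after two lemmas.

\subsection{}
Write $\fn=\fn^+\fn^-$, where the prime factors of $\fn^+$ split in $E$ and those of $\fn^-$ are inert. The condition $s_\eta(\fn)=1$ says that $d_F+\#S(\fn^-)$ is even. So there is a quaternion algebra $B$ over $F$ ramified exactly at $\Sigma_\infty\cup S(\fn^-)$, and $E$ embeds in $B$. Write $B=E\oplus E\mathbf j$, where $\mathbf j^2\in F^\times$ and $\mathbf jx=\bar x\mathbf j$ for $x\in E$.

Choose a maximal order containing $\fo_E$. At $v\in S(\fn^+)$, identify its completion with $M_2(\fo_v)$ in such a way that $E_v$ is the diagonal subalgebra. Let $R$ be the suborder of elements that are upper triangular modulo $\fp_v$ at all these places. It is an Eichler order of level $\fn^+$ containing $\fo_E$.

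Let $G=B^\times/F^\times$ and $T=E^\times/F^\times$, viewed as algebraic groups over $F$. Let $U_v$ be the image of $R_v^\times$ in $G(F_v)$, and put
$$
U=\prod_vU_v,\qquad G^\circ=\{g\in G(\A_\fin)\mid g_v\in U_v\text{ for all }v\in\Sigma\}.
$$
Thus $G^\circ$ is a subgroup containing $U$. By weak approximation,
\begin{equation}\label{WA}
G(\A_\fin)=G(F)\,G^\circ,\qquad T(\A_\fin)=T(F)\,(T(\A_\fin)\cap G^\circ).
\end{equation}

Extend each $\sigma\in\Sigma_\infty$ to an embedding of $E$ in $\C$, and map $B$ to $M_2(\C)$ by applying $\sigma$ to the entries of
\begin{equation}\label{split}
x+y\mathbf j\mapsto\begin{bmatrix}x&y\,\mathbf j^2\\ \bar y&\bar x\end{bmatrix}.
\end{equation}
Put $m_\sigma=l_\sigma/2-1$. Let $V_\sigma$ be the space of complex homogeneous polynomials in $X,Y$ of degree $2m_\sigma$, with the action
$$
(gP)(X,Y)=(\det g)^{-m_\sigma}P(aX+cY,\,bX+dY),\qquad g=\mat abcd.
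$$
Then $V=\bigotimes_\sigma V_\sigma$ is an irreducible representation of the compact group $G(F\otimes\R)$, of dimension greater than one. Let $e=\bigotimes_\sigma(XY)^{m_\sigma}$. Let $e^*$ be the linear form on $V$ giving the coefficient of $e$ in the monomial basis. Both $e$ and $e^*$ are invariant under $T(F\otimes\R)$.

\begin{lem}\label{legendre}
For every $\gamma\in G(F)\cap G^\circ$, we have $e^*(\gamma e)\equiv1$.
\end{lem}
\begin{proof}
Represent $\gamma$ by $x+y\mathbf j$. Its reduced norm is $\nrd(x)+\nrd(y\mathbf j)$. Put
$$
\xi=\nrd(y\mathbf j)/\nrd(x+y\mathbf j)\in F.
$$
We claim that $\xi\in\varpi_v\fo_v$ for $v\in\Sigma$. After scaling by an element of $F_v^\times$, which does not change $\xi$, we may assume that $x+y\mathbf j\in R_v^\times$. Its reduced norm is then a unit. If $v$ splits in $E$, then $y\mathbf j$ is the antidiagonal part of a matrix in $R_v$, so its determinant lies in $\varpi_v\fo_v$. If $v$ is inert, then $E_v/F_v$ is unramified and $\mathbf j^2$ is not a norm from $E_v$. Hence $\nrd$ has even valuation on $E_v^\times$ and odd valuation on $E_v^\times\mathbf j$. The sum $\nrd(x)+\nrd(y\mathbf j)$ can thus be a unit only if $\nrd(y\mathbf j)\in\varpi_v\fo_v$. This proves the claim.

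The coefficient of $(XY)^m$ in $(aX+cY)^m(bX+dY)^m$ is $\sum_i\binom mi^2(ad)^{m-i}(bc)^i$. For the matrix \eqref{split} we have $ad/\det=1-\xi$ and $bc/\det=-\xi$. Therefore
$$
e^*(\gamma e)=\prod_{\sigma\in\Sigma_\infty}\ \sum_{i=0}^{m_\sigma}\binom{m_\sigma}{i}^2(1-\sigma(\xi))^{m_\sigma-i}(-\sigma(\xi))^i.
$$
If $m_\sigma=0$, the factor at $\sigma$ is $1$. Otherwise $v(\sigma)\in\Sigma$, so $\sigma(\xi)\in\fP$ and the factor is congruent to $1$.
\end{proof}

\subsection{}
Let $H$ be the space of functions $\phi:G(\A_\fin)/U\to V$ such that $\phi(\gamma g)=\gamma\phi(g)$ for all $\gamma\in G(F)$. It has finite dimension. The following element of $H$ plays the role that the constant function plays in weight $2$.

\begin{lem}\label{constant}
There exists $\phi_0\in H$ such that $e^*(\phi_0(g))\equiv1$ for all $g\in G^\circ$.
\end{lem}
\begin{proof}
By \eqref{WA}, the finite set $G(F)\backslash G(\A_\fin)/U$ has representatives $g_i\in G^\circ$. The groups $\Gamma_i=G(F)\cap g_iUg_i^{-1}$ are finite and contained in $G^\circ$.

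Their orders are prime to $p$. Indeed, for an element $\delta$ of order $p$ in $G(F)$, the quotient $\operatorname{trd}(\delta)^2/\nrd(\delta)\in F$ equals $2+\zeta+\zeta^{-1}$, with $\zeta$ a primitive $p$-th root of unity. Since $p\geq5$, this would force $p$ to ramify in $F$.

Now define
$$
\phi_0(\gamma g_iu)=\frac1{\#\Gamma_i}\sum_{\delta\in\Gamma_i}\gamma\delta e\qquad(\gamma\in G(F),\ u\in U).
$$
This is a well-defined element of $H$. If $\gamma g_iu\in G^\circ$, then every $\gamma\delta$ lies in $G^\circ$, and Lemma~\ref{legendre} applies to each term.
\end{proof}

\subsection{The proof of Proposition~\ref{CM}}
For $v\notin S(\fn)$, write $U_v\diag(\varpi_v,1)U_v$ as a disjoint union of $q_v+1$ cosets $bU_v$, and put $(T_v\phi)(g)=\sum_b\phi(gb)$. The operators $T_v$ on $H$ commute and are self-adjoint for the natural inner product. Their eigenvalues are algebraic, because the action of $G(F)$ on $V$ is defined over $\overline\Q$. Each $b$ lies in $G^\circ$, since $v\notin\Sigma$.

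Let $U_T\subset U$ be the image of $\prod_v\fo_{E,v}^\times$. The group $T(F)\backslash T(\A_\fin)/U_T$ is a quotient of the class group of $E$, so its order $h$ is prime to $p$. By \eqref{WA} it has representatives $t_1,\dots,t_h\in G^\circ$. Put
$$
\cP(\phi)=\sum_{i=1}^he^*(\phi(t_i)),\qquad\phi\in H.
$$
Then $\cP(T_{v_1}\cdots T_{v_r}\phi_0)$ is a sum of $h\prod_i(1+q_{v_i})$ terms of the form $e^*(\phi_0(g))$ with $g\in G^\circ$. By Lemma~\ref{constant}, the condition \eqref{moments} holds with $u=h$ and $c_v=1+q_v$. Lemma~\ref{lift} yields an eigenvector $\psi\in H$ with $\cP(\psi)\neq0$ and with eigenvalues congruent to $1+q_v$.

The function $\Psi(g)=e^*(g_\infty^{-1}\psi(g_\fin))$ is a $U$-invariant automorphic form on $G(F)\backslash G(\A)$ with the same eigenvalues. Its integral over $T(F)\backslash T(\A)$ is a positive multiple of $\cP(\psi)$. Hence the toric period is non-zero on some irreducible constituent $\pi'$ of the representation generated by $\Psi$. The archimedean component of $\pi'$ is the dual of $V$, so $\pi'$ is not a character.

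Let $\pi$ be the Jacquet--Langlands transfer of $\pi'$ (\cite{JL}). It is cuspidal of weight $l$ and satisfies \eqref{eis}. By Waldspurger's theorem \cite[Th\'eor\`eme 2]{Wal}, the non-vanishing of the toric period implies $L(1/2,\pi)L(1/2,\pi\otimes\eta)\neq0$.

It remains to find the conductor of $\pi$. At $v\in S(\fn^-)$, the representation $\pi'_v$ has a $U_v$-fixed vector, so it is an unramified character. Thus $\pi_v$ is an unramified twist of the Steinberg representation, of conductor $\fp_v$. At the other finite places $\pi_v\cong\pi'_v$, so the conductor divides $\fn$. Finally $S(\fn^+)\subset\Sigma$, and Lemma~\ref{ramified} with $j=0$ shows that $\pi$ is ramified at every place of $\Sigma$. So the conductor is $\fn$. \qed

\subsection{The proof of Theorem~\ref{T1}}
In case (A), take any $\fP$ above $p$; then $\Sigma$ is the set of all places above $p$. In case (B), let $\sigma$ be the embedding with $l_\sigma>2$, let $v\in S(\fn)$ lie above $p$, and take $\fP\supset\sigma(\fp_v)$; then $\Sigma=\{v\}$. In both cases Proposition~\ref{CM} gives $\pi$ satisfying (i) and \eqref{eis}. Lemma~\ref{degree}~(1) with $c=1+q$ gives (ii). \qed

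\section{Toric periods: the real quadratic case}

In this section $F=\Q$. Let $D>1$ be a fundamental discriminant with character $\chi$. Let $k=2m+2$ with $m\geq2$.

\begin{prop}\label{real}
For every sufficiently large prime $p$ with $\chi(p)=1$, there is a newform $f$ of weight $k$ on $\Gamma_0(p)$ such that $L(1/2,f)L(1/2,f\otimes\chi)\neq0$ and whose representation $\pi$ satisfies $a_q(\pi)\equiv q^{-1}+q^2$ for all primes $q\neq p$.
\end{prop}

\subsection{}
Let $p>k$ be a prime with $\chi(p)=1$, and choose $\beta\in\Z$ with $\beta^2\equiv D\pmod{4p}$. Put $\Gamma=\Gamma_0(p)$. Let $I$ be the group of matrices in $\GL(2,\Z_{(p)})$ that are upper triangular modulo $p$.

For $n\geq1$, let $W_n$ be the module of homogeneous polynomials of degree $2n$ over $\Z_{(p)}$, with the right action
$$
(P|g)(X,Y)=(\det g)^{-n}P(aX+bY,\,cX+dY),\qquad g=\mat abcd.
$$
Let $M_n$ be its dual, with the left action $(g\mu)(P)=\mu(P|g)$.

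For any $I$-module $M$ and any prime $q\neq p$, the double coset of $\diag(1,q)$ defines an operator $T_q$ on $H^1(\Gamma,M)$, functorially in $M$. To a modular form $f$ of weight $2n+2$ attach the cocycle
$$
c_f(\gamma)(P)=\int_{z_0}^{\gamma z_0}f(z)P(z,1)\,dz.
$$
By the Eichler--Shimura theorem, $H^1(\Gamma,M_n\otimes\C)$ is the direct sum of the space of classes $c_f$ of all modular forms and the space of complex conjugates $\bar c_f$ of the classes of cusp forms. The map $f\mapsto c_f$ is injective, and $T_q$ corresponds to $q^{-n}$ times the classical Hecke operator. The same holds for $\SL(2,\Z)$ in place of $\Gamma$.

Let $\mathcal Q$ be the set of forms $Q=AX^2+BXY+CY^2\in W_1$ with $A\equiv0$ and $B\equiv\beta\pmod p$. It is stable under $I$. Since $(Q|g)^n=Q^n|g$, the rule
$$
\mu\longmapsto\bigl(Q\mapsto\mu(Q^n)\bmod p\bigr)
$$
is an $I$-equivariant map from $M_n$ to the module of $\mathbb F_p$-valued functions on $\mathcal Q$. Let $\overline M_n$ be its image. We have $Q^n\equiv Y^n(\beta X+CY)^n\pmod p$. So for $n<p$, the module $\overline M_n$ consists of all polynomial functions of $C\bmod p$ of degree at most $n$. In particular
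\begin{equation}\label{inclusion}
\overline M_1\subset\overline M_m.
\end{equation}

The classes of integral forms of discriminant $D$ in $\mathcal Q$ modulo $\Gamma$ correspond bijectively to the classes of all integral forms of discriminant $D$ modulo $\SL(2,\Z)$ (\cite[\S I.1]{GKZ}). Let $Q_1,\dots,Q_h\in\mathcal Q$ be representatives. Let $\varepsilon=(x+y\sqrt D)/2$ be the least unit greater than $1$ of norm $1$. An integral form $Q\in\mathcal Q$ of discriminant $D$ is fixed by
$$
\gamma_Q=\begin{bmatrix}(x-By)/2&-Cy\\ Ay&(x+By)/2\end{bmatrix}\in\Gamma.
$$
The formulas
$$
\cP(c)=\sum_{i=1}^hc(\gamma_{Q_i})(Q_i^m),\qquad\overline\cP(c)=\sum_{i=1}^hc(\gamma_{Q_i})(Q_i)
$$
vanish on coboundaries. They define linear forms on $H^1(\Gamma,M_m)$ and $H^1(\Gamma,\overline M_m)$ respectively, and $\cP(c)\bmod p$ is the value of $\overline\cP$ on the image of $c$. We extend $\cP$ to $H^1(\Gamma,M_m\otimes\C)$ by the same formula.

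\subsection{}
The space $H^1(\SL(2,\Z),M_1\otimes\C)$ is spanned by the class of the Eisenstein series $G_4(z)=\sum_{(r,s)\neq(0,0)}(rz+s)^{-4}$. Fix, independently of $p$, a non-torsion class $\cE$ with coefficients in the dual of $\Z X^2+\Z XY+\Z Y^2$. Over $\C$ it is a non-zero multiple of $c_{G_4}$.

\begin{lem}\label{siegel}
The integer $u=\sum_i\cE(\gamma_{Q_i})(Q_i)$ is non-zero and independent of $p$.
\end{lem}
\begin{proof}
Each term depends only on the $\SL(2,\Z)$-class of $Q_i$, so $u$ is independent of $p$. For the non-vanishing we use Hecke's unfolding argument. Given $Q=Q_i$, choose $g\in\SL(2,\R)$ with $Q|g=-\sqrt D\,XY$. Then $g^{-1}\gamma_Qg=\diag(\varepsilon,\varepsilon^{-1})$. Substituting $gz$ for $z$ and unfolding, we obtain
$$
c_{G_4}(\gamma_Q)(Q)=-\sqrt D\sum_{(r,s)}\int_0^{i\infty}\frac{z\,dz}{(rz+s)^4}=-\frac{\sqrt D}6\sum_{(r,s)}\frac1{r^2s^2}.
$$
Here $(r,s)$ runs over the non-zero vectors of the lattice $\Z^2g$ modulo the powers of $\diag(\varepsilon,\varepsilon^{-1})$, and $rs\neq0$ because $D$ is not a square. These numbers are negative for all $i$, so their sum is non-zero.
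\end{proof}

\subsection{The proof of Proposition~\ref{real}}
Take $p$ so large that $p\nmid u$ and $H^1(\SL(2,\Z),M_1)$ is torsion-free. This is possible because the cohomology with integral coefficients is finitely generated. Then $T_q\cE=(q^{-1}+q^2)\cE$ in this group for all $q\neq p$. Restrict $\cE$ to $\Gamma$ and use \eqref{inclusion}. We get a class $\overline\cE\in H^1(\Gamma,\overline M_m)$ with the same eigenvalues, and $\overline\cP(\overline\cE)=u\bmod p$.

The group $\Gamma$ has a free subgroup of index dividing $12$. So $H^2(\Gamma,M)=0$ for every $\Z_{(p)}[\Gamma]$-module $M$, and $\overline\cE$ lifts to a class $\phi\in H^1(\Gamma,M_m)$. The image of $\phi$ in $H^1(\Gamma,M_m\otimes\C)$ satisfies \eqref{moments} with $c_q=q^{-1}+q^2$. Lemma~\ref{lift} gives an eigenclass $\psi$ with $\cP(\psi)\neq0$ and eigenvalues congruent to $q^{-1}+q^2$.

These eigenvalues are not the eigenvalues $q^{-m}+q^{m+1}$ of the Eisenstein series of weight $k$. This follows from the linear independence of the characters of $\mathbb F_p^\times$, since $-1$ is congruent to neither $-m$ nor $m+1$ modulo $p-1$. By Lemma~\ref{ramified} with $j=1$, they do not belong to a cusp form of level one either. Hence $\psi$ is a linear combination of $c_f$ and $\bar c_f$ for a newform $f$ of level $p$. As $\cP(\bar c_f)$ is the complex conjugate of $\cP(c_f)$, it follows that
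$$
\cP(c_f)=\sum_{i=1}^h\int_{z_0}^{\gamma_{Q_i}z_0}f(z)Q_i(z,1)^m\,dz\neq0.
$$
This sum is the period of $f$ along the torus attached to $\Q(\sqrt D)$. By Waldspurger's theorem \cite{Wal}, in the explicit form \cite[Theorem 6.3.1]{Popa}, $|\cP(c_f)|^2$ is a non-zero multiple of $L(1/2,f)L(1/2,f\otimes\chi)$. \qed

\subsection{The proof of Theorem~\ref{T2}}
For (1), we use the following special case of the main theorem of Wiles \cite{Wiles}. Let $p>3$ be prime, and let $S_-$ and $S_+$ be disjoint finite sets of odd primes. Suppose that no element of $S_-$ is $\equiv1\pmod p$ and no element of $S_+$ is $\equiv-1\pmod p$. Then there is an imaginary quadratic field $E$ with $p\nmid h_E$ which is inert at $S_-$ and split at $S_+$.

Take $S_+=\varnothing$ if $N$ has an odd number of prime factors, and $S_+=\{p\}$ otherwise. Let $S_-$ consist of the remaining prime factors of $N$. None of these exceeds $p$, so Wiles' theorem applies. Since $\#S_-$ is odd, $s_\eta(N)=1$. Now use Theorem~\ref{T1}~(A) with $q=2$, and note that $2^{k/2-1}(1+\sqrt2)^2<2^{k/2+2}$.

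Part (2) for odd $\chi$ follows from Theorem~\ref{T1} in the same way. For even $\chi$, combine Proposition~\ref{real} with Lemma~\ref{degree}~(1) for $q=2$ and $c=9/2$, and note that $2^{k/2-1}(9/2+2\sqrt2)<2^{k/2+2}$. \qed

\section{A mean square estimate for $L$-values}

We return to arbitrary $F$ and $\eta$. Let $\fn$ be any ideal prime to $\ff_\eta$ with $N=\nr(\fn)\geq3$. Sums over $\pi$ run through $\Pic^*(l,\fn)$, and implied constants may depend on $F$, $l$ and $\eta$. Put
$$
w(\pi)=\frac1{N\,L^{S_\pi}(1,\pi;{\rm Ad})}>0,
$$
where the superscript means that the Euler factors at the places with $\fp_v^2\mid\fn$ are omitted. We first prove a large sieve inequality, by an adelic form of a classical argument (cf.\ \cite[\S5.1]{Iwaniec}).

\begin{lem}\label{sieve}
For any complex numbers $x_\fa$,
$$
\sum_\pi w(\pi)\Bigl|\sum_{\nr(\fa)\leq N}x_\fa\lambda_\pi(\fa)\Bigr|^2\ll\sum_{\nr(\fa)\leq N}|x_\fa|^2.
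$$
\end{lem}
\begin{proof}
Write $n(x)=\mat1x01$ and $a(y)=\diag(y,1)$. Let $\bK_\infty=\prod_\sigma{\rm SO}(2)$. Let $\bK_0(\fn)\subset\prod_v\GL(2,\fo_v)$ be the subgroup of matrices that are upper triangular modulo $\fn$, and let $\iota(\fn)$ be its index. Normalize the new vector $\varphi_\pi\in\pi$ of weight $l$ by
$$
\varphi_\pi(n(x)a(y))=\sum_{\xi\in F^\times}W_\pi(\xi y)\psi_F(\xi x),\qquad
W_\pi(y)=\frac{\lambda_\pi(y\fd)}{\nr(y\fd)^{1/2}}\,W_\infty(y_\infty).
$$
Here $\psi_F$ is the standard character of $F\backslash\A$, and $\lambda_\pi$ vanishes on non-integral ideals. The function $W_\infty(y)$ equals $\prod_\sigma y_\sigma^{l_\sigma/2}e^{-2\pi y_\sigma}$ for totally positive $y$ and is zero otherwise. The Rankin--Selberg formula (see \cite[\S6]{ST1}) states that
\begin{equation}\label{norm}
\iota(\fn)\,\|\varphi_\pi\|^2=C\,w(\pi)^{-1},
\end{equation}
where $C$ depends only on $F$, $l$ and the Haar measure on $\PGL(2,\A)$.

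Let $\mathfrak S\subset\PGL(2,\A)$ be the set of $n(x)a(y)\kappa$ with $|y|_\A>N^{-1}$ and $\kappa\in\bK_\infty\bK_0(\fn)$. We claim that any $\gamma\in\PGL(2,F)$ with $\gamma\mathfrak S\cap\mathfrak S\neq\varnothing$ is upper triangular. For such $\gamma$, there are $x,x'$ and $y,y'$ with $|y|_\A,|y'|_\A>N^{-1}$ such that
$$
g=a(y')^{-1}n(-x')\,\gamma\,n(x)a(y)\in\bK_\infty\bK_0(\fn).
$$
If $\gamma_{21}\neq0$, then $g_{21}^2/\det g=yy'\gamma_{21}^2/\det\gamma$ is an idele of norm greater than $N^{-2}$. But for $g\in\bK_\infty\bK_0(\fn)$ this norm is at most $N^{-2}$. This proves the claim.

So the quotient of $\mathfrak S$ by the rational upper triangular matrices injects into $\PGL(2,F)\backslash\PGL(2,\A)$. Let $\varphi=\sum_\pi b_\pi\varphi_\pi$; then $|\varphi|$ is right invariant under $\bK_\infty\bK_0(\fn)$. Integrate $|\varphi|^2$ over this quotient in Iwasawa coordinates and apply Parseval's identity in $x$. We get
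\begin{align*}
\iota(\fn)\|\varphi\|^2&\gg\int_{|y|_\A>N^{-1}}\Bigl|\sum_\pi b_\pi W_\pi(y)\Bigr|^2\frac{d^\times y}{|y|_\A}\\
&\gg\sum_\fa\Bigl|\sum_\pi b_\pi\lambda_\pi(\fa)\Bigr|^2\int_{|y_\infty|>\nr(\fa)/(D_FN)}W_\infty(y_\infty)^2\,\frac{d^\times y_\infty}{|y_\infty|}.
\end{align*}
The last integral is $\gg1$ when $\nr(\fa)\leq N$. By orthogonality and \eqref{norm},
$$
\sum_{\nr(\fa)\leq N}\Bigl|\sum_\pi b_\pi\lambda_\pi(\fa)\Bigr|^2\ll\sum_\pi w(\pi)^{-1}|b_\pi|^2.
$$
This is the dual form of the assertion.
\end{proof}

\begin{lem}\label{meansquare}
For $\chi\in\{\mathbf1,\eta\}$ and $j\in\{0,1\}$,
$$
\sum_{\e(1/2,\pi\otimes\chi)=(-1)^j}w(\pi)\,|L^{(j)}(1/2,\pi\otimes\chi)|^2\ll(\log N)^3.
$$
\end{lem}
\begin{proof}
Put $Q=\nr(\fn\ff_\chi^2)D_F^2$. For $\pi$ in the sum, the function $Q^{s/2}L(1/2+s,\pi\otimes\chi)$ has parity $(-1)^j$. Integrating it against $s^{-j-1}$ and moving the contour gives
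$$
L^{(j)}(1/2,\pi\otimes\chi)=2\sum_\fa\frac{\lambda_\pi(\fa)\tilde\chi(\fa)}{\nr(\fa)^{1/2}}\,V_j\Bigl(\frac{\nr(\fa)}{\sqrt Q}\Bigr),
$$
where
$$
V_j(y)=\frac1{2\pi i}\int_{\operatorname{Re}s=2}L_\infty(1/2+s)\,y^{-s}\,\frac{ds}{s^{j+1}}.
$$
The gamma factor $L_\infty$ depends only on $l$, and $V_j(y)\ll_A(1+|\log y|)(1+y)^{-A}$ for every $A>0$. Since $Q\asymp N$, the terms with $\nr(\fa)>N$ contribute $O(1)$. Lemma~\ref{sieve} with a single term gives $\sum_\pi w(\pi)\ll1$. The same lemma bounds the mean square of the remaining terms by $O\bigl((\log N)^2\sum_{\nr(\fa)\leq N}\nr(\fa)^{-1}\bigr)$.
\end{proof}

\section{Hecke eigenvalues in short intervals}

Suppose $\underline l\geq6$. Let $S$ be a non-empty finite set of finite places disjoint from $S(\ff_\eta)$, and let $\fn\in\cI_{S,\eta}$. For $\pi\in\Pic^*(l,\fn)$ put
$$
\cL(\pi)=\begin{cases}L(1/2,\pi)L(1/2,\pi\otimes\eta),&s_\eta(\fn)=1,\\
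L(1/2,\pi)L'(1/2,\pi\otimes\eta)/\log\sqrt N,&s_\eta(\fn)=-1.\end{cases}
$$
If $\cL(\pi)\neq0$, then $\pi$ has root number $1$, and so $\pi\otimes\eta$ has root number $s_\eta(\fn)$. Thus (i) and (ii) of Theorem~\ref{T3} hold for such $\pi$. By Lemma~\ref{meansquare} and the Cauchy--Schwarz inequality,
\begin{equation}\label{variation}
\sum_\pi w(\pi)|\cL(\pi)|\ll(\log N)^3.
\end{equation}

We use the asymptotic formulas of \cite[Theorem 1]{ST} in the following weakened form. Put $c=(\underline l/2-1)/d_F$ and $\delta=\min(c,1)/2$. Uniformly for $S(\fa)\subset S$,
\begin{equation}\label{first}
\begin{split}
\sum_\pi w(\pi)\cL(\pi)\lambda_\pi(\fa)={}&\frac{C(\fn)}{\nr(\fa)^{1/2}}\sum_{\fb\mid\fa}\tilde\eta(\fb)\\
&+O\Bigl(\nr(\fa)^{-1/3}\,\frac{\log\log N}{\log N}+\nr(\fa)^{c+3}N^{-\delta}\Bigr).
\end{split}
\end{equation}
Here $C(\fn)$ is the quantity $4D_F^{3/2}L_\fin(1,\eta)\nu(\fn)/C_l$ of \cite{ST}. It is independent of $\fa$ and lies between two positive constants. When $s_\eta(\fn)=-1$, we have kept only the part of their main term containing $\log\sqrt N$. Before division by $\log\sqrt N$, the rest of the main term and their first error term are
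$$
\ll\nr(\fa)^{-1/3}\Bigl(1+\sum_{v\in S(\fn)}\frac{\log q_v}{q_v}\Bigr).
$$
The sum is $O(\log\log N)$, as one sees by separating the places with $q_v\leq\log N$ from the others.

Write $\lambda_v(\pi)=2\cos\theta_v(\pi)$ with $\theta_v(\pi)\in[0,\pi]$.

\begin{prop}\label{short}
Let $\kappa>0$ and $0<\e<1$, and put $\Delta=(\log N)^{-1+\e}$. Suppose that $N$ is sufficiently large in terms of $F,l,\eta,S,\kappa,\e$. Then for any $\theta_v\in[\kappa,\pi-\kappa]$ $(v\in S)$, there is $\pi\in\Pic^*(l,\fn)$ with $\cL(\pi)\neq0$ and $|\theta_v(\pi)-\theta_v|<\Delta$ for all $v\in S$.
\end{prop}
\begin{proof}
Implied constants may now depend on $S,\kappa,\e$ as well. Fix an integer $r$ with $2r\e>3+\#S$. Let $M$ be the largest integer such that $\prod_{v\in S}q_v^{(c+4)rM}\leq N^{\delta/2}$; thus $M\asymp\log N$. Put
$$
K(\theta)=\Bigl(\frac{\sin(M\theta/2)}{M\sin(\theta/2)}\Bigr)^{2r},\qquad
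\Phi_v(2\cos\theta)=K(\theta-\theta_v)+K(\theta+\theta_v).
$$
Then $\Phi_v$ is a polynomial of degree at most $rM$, and $0\leq\Phi_v\leq2$ on $[-2,2]$. For $\theta\in[0,\pi]$, the distance from $\theta+\theta_v$ to $2\pi\Z$ is at least $|\theta-\theta_v|$. Hence
\begin{equation}\label{tail}
\Phi_v(2\cos\theta)\ll(M\Delta)^{-2r}\ll(\log N)^{-2r\e}\qquad\text{if }|\theta-\theta_v|\geq\Delta.
\end{equation}
Let $d\mu=(2\pi)^{-1}\sqrt{4-x^2}\,dx$ on $[-2,2]$, and put $Y=\prod_{v\in S}\int\Phi_v\,d\mu$. Since $K(\theta)\gg1$ for $|\theta|\leq1/M$, we have $Y\gg(\log N)^{-\#S}$.

The polynomials $X_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$ are orthonormal for $\mu$. They satisfy $|X_n|\leq n+1$ and $X_n(\lambda_v(\pi))=\lambda_\pi(\fp_v^n)$. Hence
$$
\prod_{v\in S}\Phi_v(\lambda_v(\pi))=\sum_\fa y_\fa\lambda_\pi(\fa),\qquad y_\fa=\prod_{v\in S}\int\Phi_vX_{n_v}\,d\mu,
$$
where $\fa=\prod_{v\in S}\fp_v^{n_v}$ with $0\leq n_v\leq rM$. As $\Phi_v\geq0$, we have $|y_\fa|\leq Y\prod_v(n_v+1)$.

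Multiply \eqref{first} by $y_\fa$ and sum over $\fa$. By the choice of $M$ we have $\nr(\fa)^{c+3}N^{-\delta}\leq\nr(\fa)^{-1}N^{-\delta/2}$. The series $\sum_n(n+1)q_v^{-n/3}$ converges, so the total error is $O(Y\log\log N/\log N)$. The main term is $C(\fn)\prod_v\int\Phi_v\rho_v\,d\mu$, where, with $q=q_v$ and $t=\tilde\eta(\fp_v)$,
\begin{align*}
\rho_v(x)&=\sum_{n\geq0}q^{-n/2}(1+t+\dots+t^n)X_n(x)\\
&=\frac{1-tq^{-1}}{(1-xq^{-1/2}+q^{-1})(1-txq^{-1/2}+q^{-1})}.
\end{align*}
This function is bounded below by a positive constant on $[-2,2]$. So for large $N$,
$$
\Bigl|\sum_\pi w(\pi)\cL(\pi)\prod_{v\in S}\Phi_v(\lambda_v(\pi))\Bigr|\gg Y\gg(\log N)^{-\#S}.
$$
If the assertion were false, \eqref{variation} and \eqref{tail} would bound the left-hand side by $O((\log N)^{3-2r\e})$. This contradicts the choice of $r$.
\end{proof}

\subsection{The proof of Theorem~\ref{T3}}
We may assume $\e<1$. Apply Proposition~\ref{short} to the set $S\cup S(\fq)$, with $\e/2$ in place of $\e$. For $v\in S$, choose $\theta_v$ so that $2\cos\theta_v$ is the midpoint of $J_v$. At $\fq$, take the angle $\pi/2-\Delta$. For large $N$ we obtain $\pi$ satisfying (i), (ii), (iv) and
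$$
0<\lambda_\fq(\pi)<4\Delta=4(\log N)^{-1+\e/2}.
$$
By Lemma~\ref{degree}~(2),
$$
[\Q(\pi):\Q]\,\log(2\nr(\fq)^{(k-1)/2})\geq(1-\e/2)\log\log N-\log4.
$$
This gives (iii) when $N$ is large. \qed

\end{document}
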